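\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\alg}{\overline{\Q}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\PP}{\mathfrak{P}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Products of three singular moduli]{Equations in three singular moduli: products with arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find all pairwise distinct singular moduli $x,y,z$ and all non-zero integers $m,n,r$ such that $x^my^nz^r\in\Q^\times$. Fowler treated the case $|m|=|n|=|r|$. For general exponents, Bilu, Gun, and Tron bounded the discriminants by $10^{10}$ and proposed a list of the solutions. We show that their list omits exactly $80$ triples, all lying in $\Q(\sqrt5)$. We deduce that exactly five triples satisfy a relation $x^my^nz^r=1$. Along the way, we determine the field generated by $x^my^n$, with no restriction on the discriminants.
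\end{abstract}

\maketitle

\section{Introduction}

Let $j$ be the modular invariant on the upper half plane. Its values at imaginary quadratic points are the singular moduli. They are algebraic integers. A singular modulus $x$ has a discriminant $\Delta_x<0$, namely that of the endomorphism ring of an elliptic curve with invariant $x$.

The Andr\'e--Oort conjecture for $\C^n$, proved by Pila \cite{Pila}, describes the solutions in singular moduli of any one polynomial equation. For multiplicative equations one may let the exponents vary too. Pila and Tsimerman \cite{PT} showed, ineffectively, that for each $n$ there are only finitely many minimal multiplicatively dependent sets of $n$ non-zero singular moduli. In two variables everything is explicit: Bilu, Luca, and Pizarro-Madariaga \cite{BLP} solved $xy\in\Q^\times$, and Riffaut \cite{Riffaut} solved $x^my^n\in\Q^\times$.

Our subject is the relation
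\begin{equation}\label{eq:main}
x^my^nz^r\in\Q^\times .
\end{equation}
Fowler solved it for $m=n=r=1$ in \cite{F20}, and for $|m|=|n|=|r|$ in \cite[Theorems~1.2 and 1.5]{F23}, up to one case which was then excluded by Bilu, Gun, and Tron \cite{BGT}. For distinct $x,y,z$ and arbitrary non-zero exponents, the latter authors proved that the discriminants are less than $10^{10}$ in absolute value \cite[Theorem~1.1]{BGT}. They stated their belief \cite[\S1]{BGT} that the only solutions are those in (1)--(3) below. We solve \eqref{eq:main} completely, and find a fourth family.

For $d\in\{15,20,35,75,115\}$, the two singular moduli of discriminant $-d$ lie in $\Q(\sqrt5)$. Call them $\xi_d,\xi_d'$, with $|\xi_d|>|\xi_d'|$. Define vectors $\lambda(\xi_d)=-\lambda(\xi_d')\in\Z^2$ by
\[
\begin{array}{c|ccccc}
d&15&20&35&75&115\\ \hline
\lambda(\xi_d)&(2,1)&(12,-1)&(12,0)&(15,1)&(33,-1)
\end{array}
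\]

\begin{thm}\label{thm:main}
Let $x,y,z$ be pairwise distinct non-zero singular moduli and let $m,n,r\in\Z\setminus\{0\}$. Then $x^my^nz^r\in\Q^\times$ if and only if, after permuting the three factors, one of the following holds:
\begin{enumerate}
\item $x,y,z$ are rational;
\item $z$ is rational, $x,y$ are conjugates of degree $2$, and $m=n$;
\item $x,y,z$ are conjugates of degree $3$, and $m=n=r$;
\item $\Delta_x,\Delta_y,\Delta_z$ are distinct elements of $\{-15,-20,-35,-75,-115\}$, the sum $m+n+r$ is even, and $m\lambda(x)+n\lambda(y)+r\lambda(z)=0$.
\end{enumerate}
\end{thm}

No two of the five vectors are proportional. Hence each of the $\binom53\cdot2^3=80$ sets $\{x,y,z\}$ with discriminants as in (4) does give solutions. For example,
\[
\frac{\xi_{75}\,\xi_{115}}{\xi_{35}^4}=\frac{3^6\,11^3}{2^{30}\,5^4}.
\]
If $x,y,z$ are not distinct, then \eqref{eq:main} reduces to Riffaut's theorem. Theorem~\ref{thm:main} also makes the theorem of Pila and Tsimerman explicit for triples.

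\begin{cor}\label{cor:one}
Pairwise distinct non-zero singular moduli $x,y,z$ satisfy $x^my^nz^r=1$ for some $m,n,r\in\Z\setminus\{0\}$ if and only if $\{\Delta_x,\Delta_y,\Delta_z\}$ equals $\{-4,-11,-19\}$ or is contained in $\{-7,-11,-12,-43\}$.
\end{cor}

The first of these five triples appears in \cite[Example~6.2]{PT}. As in \cite{F20,F23,BGT}, the proof of Theorem~\ref{thm:main} passes through a primitive element theorem.

\begin{thm}\label{thm:prim}
Let $x,y$ be distinct non-zero singular moduli and $m,n\in\Z\setminus\{0\}$. If $\Delta_x=\Delta_y$ and $m=n$, then $[\Q(x,y):\Q(x^my^n)]=2$. Otherwise $\Q(x^my^n)=\Q(x,y)$.
\end{thm}

Such a result was proved for $|m|=|n|=1$ by Faye and Riffaut \cite{FR}, for $|m|=|n|$ by Fowler \cite{F23}, and for $\max\{|\Delta_x|,|\Delta_y|\}\ge10^8$ in \cite[Theorem~1.2]{BGT}. We do not consider the additive equations of \cite{F23}; for later work on those, see \cite{F24,F26}.

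We take from \cite{BGT} the idea of comparing conjugates of small denominator by means of isogenies. Two further tools let us cover every discriminant. One is a strict triangle inequality for the logarithms of conjugate singular moduli (Lemma~\ref{lem:tri}). The other is a criterion, in the manner of Gross and Zagier \cite{GZ}, for a prime to divide exactly one singular modulus of a given discriminant (Lemma~\ref{lem:prime}). Almost every small case is then settled by exhibiting one such prime. These primes were found by hand and are all printed here. Beyond the results and class number lists that we quote, no machine computation is used.

Section~\ref{sec:back} sets up these tools. Section~\ref{sec:prim} proves Theorem~\ref{thm:prim}. Section~\ref{sec:norm} rules out the hardest configuration in \eqref{eq:main}, and Section~\ref{sec:proof} completes the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:one}. The tables are in Section~\ref{sec:tables}.

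\section{Background}\label{sec:back}

\subsection{Basic properties of singular moduli}\label{ss:basic}

We refer to \cite{Cox} for the following. Let $\Delta$ be a negative discriminant, $G_\Delta$ its class group, $h(\Delta)=|G_\Delta|$, and $T_\Delta=\pi|\Delta|^{1/2}$. If $k\in G_\Delta$ is the class of the primitive form $(a,b,c)$, put $j(k)=j(\tau)$, where $\tau=(-b+\sqrt\Delta)/2a$. We write $v(\tau)=2\pi\im\tau$, so here $v(\tau)=T_\Delta/a$.

The $j(k)$ are the singular moduli of discriminant $\Delta$. Automorphisms of $\alg$ fixing $\sqrt\Delta$ permute them by $k\mapsto gk$, and the others by $k\mapsto gk^{-1}$. Every $g\in G_\Delta$ occurs in both cases. In particular, any two conjugates are interchanged by some automorphism. For $\Delta\neq-3$, set
\[
\ell(k)=\ell_\Delta(k)=\log|j(k)|,\qquad N(\Delta)=\prod_{k\in G_\Delta}|j(k)|\in\Z .
\]
Note that $\ell(k^{-1})=\ell(k)$. We write $h_x=h(\Delta_x)$ and $K_x=\Q(\sqrt{\Delta_x})$.

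The \emph{denominator} of $k$ is the first coefficient of its reduced form. A primitive form $(a,b,c)$ with $a\le|\Delta|^{1/2}/2$ gives a class of denominator $a$. Only the trivial class has denominator $1$, and $j(1)$ is called \emph{dominant}. Each of the denominators $2,3,4$ occurs at most twice, and $2$ does not occur if $\Delta\equiv0,4\bmod16$ \cite[Lemma~2.1]{F23}. If $\Delta\equiv1\bmod8$, we let $\p$ be the class of an ideal of norm $2$; otherwise the denominator $2$ occurs at most once. If $\Delta\equiv1\bmod3$, we let $\q$ be the class of an ideal of norm $3$.

Let $\Delta<-4$. There is a natural surjection $G_{f^2\Delta}\to G_\Delta$, compatible with the Galois action, and
\begin{equation}\label{eq:cnf}
h(f^2\Delta)=h(\Delta)\,f\prod_{p\mid f}\Big(1-\Big(\frac\Delta p\Big)\frac1p\Big).
\end{equation}
For $f=p$ prime, the fibre over the class of $(a,b,c)$ is given by those of the points $p\tau$ and $(\tau+i)/p$, $0\le i<p$, which have discriminant $p^2\Delta$. The point $p\tau$ is among them if and only if $p\nmid a$.

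\subsection{Bounds on singular moduli}

The Fourier coefficients of $j$ are positive, so the proof of \cite[Lemma~1]{BMZ} gives
\begin{equation}\label{eq:2079}
\big||j(\tau)|-e^{v(\tau)}\big|\le2079\quad\text{if }v(\tau)\ge\pi\sqrt3 .
\end{equation}
We use the following consequences without comment. If $v(\tau)\ge4\pi$, then $\log|j(\tau)|$ is within $0.01$ of $v(\tau)$. If $\pi\sqrt3\le v(\tau)\le V$, then
\[
\log|j(\tau)|<\begin{cases}V+2.31&\text{always},\\V+1.6&\text{if }V\ge2\pi,\\V+0.01&\text{if }V\ge4\pi.\end{cases}
\]
The last bound also holds if $\pi\le v(\tau)<\pi\sqrt3$, because the equivalent point of the standard fundamental domain $\mathcal F$ then has $v\le4\pi$. Also $\ell(k)<\ell(1)$ for $k\neq1$ \cite[Lemma~3.5]{ABP}. So the ratio of two distinct conjugates is never a root of unity, and $\Q(x^m)=\Q(x)$ for $m\ne0$.

\begin{lem}\label{lem:lower}
\begin{enumerate}
\item If $|\Delta|\ge15$ and $k\in G_\Delta$, then
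\[\ell(k)\ge-3\log(T_\Delta/63)\ge-T_\Delta/57.\]
\item If $\tau\in\mathcal F$, then at most one of $j(2\tau)$, $j(\tau/2)$, $j((\tau+1)/2)$ has absolute value less than $125$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\rho=e^{\pi i/3}$ and $w=(\tau-\rho)/(\tau-\bar\rho)$. Let $\mathcal T$ be the hyperbolic triangle with vertices $0,1,\infty$. We claim that $|j|\ge46000|w|^3$ on $\mathcal T$. The function $w^3/j$ is holomorphic on $\mathcal T$ and tends to $0$ at the vertices. Its absolute value is invariant under the symmetries of $\mathcal T$. By the maximum principle, it suffices to take $\tau=iy$ with $y\ge1$. On the intervals $[1,3/2]$, $[3/2,2]$, $[2,\infty)$ we have respectively $j\ge1728,\ e^{3\pi},\ e^{4\pi}$ and $|w|^3\le0.0373,\ 0.08,\ 1$. The claim follows.

For (1), after complex conjugation we may take $\tau=(b+\sqrt\Delta)/2a\in\mathcal T$. Then $|w|^2=(s-\eta)/(s+\eta)$, where $s=2a-b+2c$ and $\eta=(3|\Delta|)^{1/2}$. Since $s^2-\eta^2$ is a positive multiple of $4$, we get
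\[|w|^2\ge4\big(\sqrt{\eta^2+4}+\eta\big)^{-2}\ge(3|\Delta|+2)^{-1}.\]
Hence $|j(k)|\ge(63/T_\Delta)^3$. The second inequality follows from $\log t\le t/e$.

For (2), clearly $|j(2\tau)|>125$. If $\im\tau\ge1$, then $\tau/2$ or $-\bar\tau/2$ lies in $\mathcal T$ and has real part at most $1/4$. There $|w|>0.14$, so $|j(\tau/2)|>125$. If $\im\tau<1$, then $|j(\tau)|<3000$ and $|j(2\tau)|<290000$. We conclude by the identity
\begin{equation}\label{eq:phi2}
|j(2\tau)\,j(\tau/2)\,j((\tau+1)/2)|=|j(\tau)-54000|^3,
\end{equation}
which comes from the modular polynomial of level $2$.
\end{proof}

\begin{lem}\label{lem:tri}
If $g,k\in G_\Delta\setminus\{1\}$, then $\ell(g)+\ell(k)<\ell(1)+\ell(gk)$.
\end{lem}

\begin{proof}
This is clear if $gk=1$. Otherwise $h(\Delta)\ge3$, so $|\Delta|\ge23$ and $T=T_\Delta>15$. By \eqref{eq:2079},
\[E:=\ell(g)+\ell(k)-\ell(1)\le2\log(1+2079e^{-T/2})+0.01.\]
If $T\le8\pi$, then $E<1.6$, while $\ell(gk)>2.7$ by Lemma~\ref{lem:lower}. If $8\pi<T\le16\pi$, then $E<0.03$ and $\ell(gk)>0.6$. Now let $T>16\pi$. If $g$ and $k$ both have denominator $2$, then $gk=\p^{\pm2}$ has denominator $4$, so $\ell(gk)>12>E$. If not, then $E\le-T/6+0.03<-T/57\le\ell(gk)$.
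\end{proof}

\begin{cor}\label{cor:max}
Let $x\ne x'$ be conjugate singular moduli, and let $\sigma$ range over the automorphisms of $\alg$. Then $|\sigma(x/x')|$ is maximal exactly when $\sigma x$ is dominant, and $|\sigma(xx')|$ is maximal exactly when $\sigma x$ or $\sigma x'$ is dominant.
\end{cor}

\begin{proof}
The conjugates of $(x,x')$ are the pairs $(j(k),j(kg^{\pm1}))$ for a fixed $g\neq1$. Apply Lemma~\ref{lem:tri} to $g^{\pm1},k$ for the first claim, and to $k^{-1},kg^{\pm1}$ for the second.
\end{proof}

\subsection{Primes dividing singular moduli}

Put $P(\Delta)=3|\Delta|/16$ if $\Delta\equiv5\bmod8$, and $P(\Delta)=3|\Delta|/4$ otherwise. Let $\omega=e^{2\pi i/3}$, and let $\nu(s)$ be the number of ideals of norm $s$ in $\Z[\omega]$.

\begin{lem}\label{lem:prime}
Let $\Delta\ne-3$, let $p\equiv5\bmod6$ be prime, and let $\PP$ be a prime of $\alg$ above $p$, normalised by $\ord_\PP p=1$. Consider the equation
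\begin{equation}\label{eq:rep}
3|\Delta|=t^2+4ps,\qquad t\in\Z_{\ge0},\ s\in\Z_{>0}.
\end{equation}
\begin{enumerate}
\item If $p\mid N(\Delta)$, then $p\le P(\Delta)$, and either $p^2\mid\Delta$ or \eqref{eq:rep} has a solution.
\item Suppose that \eqref{eq:rep} has a solution with $\gcd(t,s)=1$ and $t+s\le p$. Then $\PP$ divides exactly $\nu(s)$ singular moduli of discriminant $\Delta$, each to order $3$.
\end{enumerate}
\end{lem}

\begin{proof}
The curve $E_0\colon Y^2=X^3+1$ is supersingular modulo $p$. Its Frobenius $F$ satisfies $F^2=-p$ and $F\omega=\bar\omega F$, and fixes the kernel of $\theta=\sqrt{-3}$ pointwise. So its endomorphism ring is the maximal order
\[R=\{(\alpha+\beta F)\theta^{-1}:\alpha,\beta\in\Z[\omega],\ \alpha+\beta\equiv0\bmod\theta\}.\]
Through the image of $\sqrt\Delta$, optimal embeddings into $R$ of the order of discriminant $\Delta$ correspond to primitive vectors of norm $|\Delta|$ in the lattice
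\[\{\gamma-\bar\gamma:\gamma\in R\}=\{(t+2\beta F)\theta^{-1}:t\in\Z,\ \beta\in\Z[\omega],\ t\equiv\beta\bmod\theta\}.\]
The norm of such a vector is $(t^2+4p\beta\bar\beta)/3$. The primitive vectors with $\beta=0$ have norm $3$.

We use Deuring's theory; see \cite[Proposition~2.7]{GZ} and \cite[\S3]{EOY}, where the order need only be maximal at $p$. If $p^2\nmid\Delta$, then a singular modulus divisible by $\PP$ yields an optimal embedding into $R$. If $(\Delta/p)=-1$, then the number of such singular moduli is half the number of $R^\times$-conjugacy classes of optimal embeddings.

The first statement gives (1). Indeed, if $\Delta\equiv5\bmod8$, then $s=\beta\bar\beta$ is even and hence divisible by $4$. If $p^2\mid\Delta$, the bound $p\le P(\Delta)$ is trivial.

In (2), we have $3\nmid ts$ and $0<t<p$, so $(\Delta/p)=(-3/p)=-1$. Another solution $(t',s')$ would have $t'\equiv\pm t\bmod2p$. Then $t'\ge2p-t$ and $s'\le s+t-p\le0$, which is absurd. So there are exactly $6\nu(s)$ primitive vectors of norm $|\Delta|$, one for each $\beta$ of norm $s$. The group $R^\times/\{\pm1\}$ has order $3$ and acts freely on them. This gives the count.

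Finally, let $x$ be one of these singular moduli. It is the invariant of a curve $Y^2=X^3+AX+B$ with good reduction over the Witt ring $W$ of $\overline{\mathbb F}_p$, and $\ord_\PP x=3\ord_\PP A$. If $p^2\mid A$, this curve is isomorphic to $E_0$ over $W/p^2$. There $E_0$ has endomorphism ring $\Z[\omega]+pR$ \cite[Proposition~3.3]{Gross}. Then $p\mid\beta$, contrary to $s<p$.
\end{proof}

\begin{definition}
A prime $p\equiv5\bmod6$ is a \emph{witness} for $\Delta$ if Lemma~\ref{lem:prime}(2) applies with $s\in\{1,4,16\}$. It \emph{separates} $\Delta$ from $\Delta'$ if, moreover, $p\nmid N(\Delta')$.
\end{definition}

Thus each prime above a witness divides exactly one singular modulus of discriminant $\Delta$. We check that $p\nmid N(\Delta')$ by Lemma~\ref{lem:prime}(1), usually just from $p>P(\Delta')$, or else by Table~1.

\subsection{Fields generated by singular moduli}

We quote three results. Class number lists up to $100$ are known by \cite{Watkins} and \cite[Proposition~2.1]{BGT}.

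\begin{lem}[{\cite[Corollary~4.2 and Proposition~4.3]{ABP}, with \eqref{eq:cnf}}]\label{lem:same}
Suppose that $\Q(x)=\Q(y)$ has degree at least $3$ and $\Delta_x\ne\Delta_y$. Then either $\{\Delta_x,\Delta_y\}=\{\Delta,4\Delta\}$ with $\Delta\equiv1\bmod8$, or $|\Delta_x|$ and $|\Delta_y|$ both belong to one of the sets
\begin{gather*}
\{96,192,288\},\quad\{195,520,715\},\quad\{120,160,280,760\},\\
\{180,240\},\quad\{340,595\},\quad\{480,960\}.
\end{gather*}
\end{lem}

\begin{lem}[{\cite[Proposition~2.8 and Corollary~2.12]{BGT}}]\label{lem:sub}
Suppose that $K_x\ne K_z$ and that $\Q(x)$ is a quadratic extension of $\Q(z)$. Then $\Q(z)$ is abelian over $\Q$, the discriminant $\Delta_z$ has one class per genus, and $h_z\le16$.
\end{lem}

All discriminants with one class per genus and class number at most $64$ appear in \cite[Table~1]{ABP}, by \cite[Remark~2.3]{ABP}.

\begin{thm}[{\cite[Theorem~1.7]{Riffaut}}]\label{thm:two}
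Let $x,y$ be distinct non-zero singular moduli with $x^my^n\in\Q$, where $m,n\in\Z\setminus\{0\}$. Then either $x,y\in\Q$, or $x,y$ are conjugates of degree $2$ and $m=n$.
\end{thm}

\section{A primitive element theorem for singular moduli}\label{sec:prim}

Theorem~\ref{thm:prim} is a consequence of the following statement.

\begin{thm}\label{thm:ratio}
Let $x\neq x'$ be conjugate singular moduli, and likewise $y\ne y'$. If $x/x'$ and $y/y'$ are multiplicatively dependent, then $\{x,x'\}=\{y,y'\}$.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:ratio}}

Neither ratio is a root of unity. After interchanging $y,y'$ if necessary,
\begin{equation}\label{eq:ratio}
(x/x')^m=(y/y')^n\quad\text{with }m,n>0 .
\end{equation}
By Corollary~\ref{cor:max}, an automorphism makes $x$ dominant if and only if it makes $y$ dominant. The same holds for $x'$ and $y'$. Hence $\Q(x)=\Q(y)$, and if $\Delta_x=\Delta_y$, then $x=y$ and $x'=y'$.

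Suppose that $\Delta_x\neq\Delta_y$. If $h_x=2$, then \eqref{eq:ratio} says that $x^my^{-n}\in\Q$, contrary to Theorem~\ref{thm:two}. So Lemma~\ref{lem:same} applies. We may assume that $x$ and $y$ are dominant. No prime can separate one of the two discriminants from the other, since then only one side of \eqref{eq:ratio} would be a unit at all the primes above it.

\subsubsection{The case where the discriminants are listed}
Tables~2 and 5 give witnesses for the discriminants in Lemma~\ref{lem:same}. The primes $191$, $389$, $569$, $179$, $251$, $719$ separate respectively $-288$, $-520$, $-760$, $-240$, $-340$, $-960$ from the other members of their sets. The prime $131$ separates $-715$ from $-195$. The prime $71$ separates $-96$ from $-192$, and $-160$ from both $-120$ and $-280$.

There remains $(\Delta_x,\Delta_y)=(-120,-280)$. Here $89$ is a witness for both, so $m=n$. The non-trivial denominators are $2,3,5$ for $-120$ and $2,5,7$ for $-280$. By \eqref{eq:2079} and Lemma~\ref{lem:lower},
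\[
\log|x/x'|\in(0,23)\cup(26.37,34.5),\qquad\log|y/y'|\in(26.2,26.31)\cup(41,\infty).
\]
This contradicts \eqref{eq:ratio}.

\subsubsection{The case where $\Delta_x=4\Delta$ and $\Delta_y=\Delta\equiv1\bmod8$}
If $|\Delta|<256$, then Table~3 gives a witness for $4\Delta$ exceeding $P(\Delta)$. So let $T=T_\Delta\ge16\pi$. Identify $G_{4\Delta}$ with $G_\Delta$, and put $A=\ell_\Delta$, $B=\ell_{4\Delta}$, and $\kappa=n/m$. Since $x'$ and $y'$ become dominant together, they correspond to the same class $g\neq1$. Conjugating \eqref{eq:ratio} gives
\begin{equation}\label{eq:AB}
B(k)-B(kg)=\kappa\,(A(k)-A(kg))\quad\text{for all }k\in G_\Delta .
\end{equation}
The denominator $2$ does not occur for $4\Delta$. So $k=1$ gives
\[\kappa\ge\frac{2T-2T/3-0.02}{T+T/57+0.01}>1.3.\]

The classes $1,\p^{\pm1},\p^{\pm2}$ are distinct. Hence we may choose $k\in\{\p,\p^{-1}\}$ with $kg\notin\{1,\p,\p^{-1}\}$. By \S\ref{ss:basic}, the numbers $A(k)$ and $B(k)$ are within $0.01$ of $T/2$ and $T/4$. If $kg$ has denominator $3$ in $G_\Delta$, then $B(kg)$ is within $0.01$ of $2T/3$, and the two sides of \eqref{eq:AB} have opposite signs. Otherwise its denominator is at least $4$, and
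\[\kappa\le\frac{T/4+0.01+2T/57}{T/4-0.02}<1.2.\]
This contradiction proves Theorem~\ref{thm:ratio}.

\subsection{Proof of Theorem~\ref{thm:prim}}

Let $\sigma$ fix $x^my^n$, so that $(x/\sigma x)^m=(\sigma y/y)^n$. If $\sigma$ fixes one of $x,y$, then it fixes the other. If it fixes neither, then $\{x,\sigma x\}=\{y,\sigma y\}$ by Theorem~\ref{thm:ratio}. In that case $\sigma$ interchanges $x$ and $y$, and $m=n$. Conversely, two conjugates are always interchanged by some automorphism. The theorem follows by Galois theory.

\section{Relative norms of singular moduli}\label{sec:norm}

\begin{prop}\label{prop:norm}
Let $x,z$ be singular moduli such that $z\notin\Q$ and $\Q(x)$ is a quadratic extension of $\Q(z)$. Let $y\neq x$ be the conjugate of $x$ over $\Q(z)$. Then $(xy)^mz^r\notin\Q$ for all $m,r\in\Z\setminus\{0\}$.
\end{prop}

Throughout this section, suppose instead that $(xy)^mz^r\in\Q$. The conjugates of $\{x,y\}$ partition the conjugates of $x$ into $h_z\ge2$ pairs. For each prime $\PP$, the number $m\ord_\PP\sigma(xy)+r\ord_\PP\sigma z$ is independent of $\sigma$. Therefore
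\begin{equation}\label{eq:nosep}
\text{no prime separates one of $\Delta_x,\Delta_z$ from the other.}
\end{equation}

\subsection{The case where $h_z=2$}

Table~1 lists the $29$ possible $\Delta_z$. There are $84$ discriminants of class number $4$, and genus theory gives the quadratic subfields of $\Q(x)$ for each. None of these subfields is in Table~1 when $|\Delta_x|$ is one of $171$, $219$, $291$, $292$, $387$, $388$, $603$, $723$, $763$, $772$, $1012$, $1227$, $1243$, $1387$, $1467$, $1507$. If $\Delta_x=-203$, then $\Delta_z=-232$, which $173$ separates from $\Delta_x$.

Table~2 gives a witness $p$ for each of the other $67$ discriminants. By \eqref{eq:nosep}, we have $p\mid N(\Delta_z)$. Comparison with Table~1 leaves only the following pairs.
\[
\begin{array}{c|c|c}
|\Delta_x|&|\Delta_z|&p\\ \hline
55,\ 155,\ 195,\ 275&40,\ 60&29\\
80,\ 315,\ 355&100&59\\
160,\ 435&100&71\\
56&88&41\\
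192&32,\ 36,\ 64&23\\
507&52,\ 403&23
\end{array}
\]
The prime $47$ separates $-64$ from $-192$, and $53$ separates $-403$ from $-507$. In every other pair, $p$ is a witness for both discriminants, so $|m|=|r|$. Let $z'$ be the conjugate of $z$, and put $\delta_z=\big|\log|z/z'|\big|$. Taking absolute values, we get
\begin{equation}\label{eq:delta}
\delta_z=\ell(1)+\ell(g)-\ell(k)-\ell(kg),
\end{equation}
where $G_{\Delta_x}=\{1,g,k,kg\}$ and $g$ has order $2$. Now $\delta_z$ is within $0.02$ of $2T_{\Delta_z}-\log N(\Delta_z)$. Hence $9.4<\delta_z<16.1$ for $|\Delta_z|\in\{32,36,40,52,60,88,100\}$.

If $|\Delta_x|\in\{275,315,355,435,507\}$, then the denominator $2$ does not occur. The right side of \eqref{eq:delta} is then at least $T_{\Delta_x}(1/3-1/57)-0.03>16.4$. For the other $\Delta_x$, it is bounded as follows, by \eqref{eq:2079} and Lemma~\ref{lem:lower}. In the first four columns the group is cyclic, and the denominator of $g$ is written first. For $-80$ we use $j(g)=j(i\sqrt5/2)>1728$.
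\[
\begin{array}{c|ccccccc}
|\Delta_x|&55&56&80&155&160&192&195\\ \hline
\text{denominators}&4,2,2&2,3,3&4,3,3&5,3,3&4,5,7&3,4,7&3,5,7\\
\text{bound}&<8&>18&>16.4&>18&>21&>18&>20
\end{array}
\]
So \eqref{eq:delta} never holds.

\subsection{The case where $h_z\ge3$ and $K_x\ne K_z$}

By Lemma~\ref{lem:sub}, $\Delta_z$ is in \cite[Table~1]{ABP}. The field $\Q(z)$ is the real subfield of the genus field of $\Delta_z$, and it is contained in the genus field of $\Delta_x$. So $\Delta_x$ has one or two classes per genus. Recall that a genus field is generated by square roots of prime discriminants, which are read off from \cite[Theorem~3.15]{Cox}.

\subsubsection{The subcase of one class per genus}
Here $\Delta_x$ is one of the $25$ discriminants in Table~5. Whenever $\Q(z)\subset\Q(x)$ with index $2$, the witness given there exceeds $P(\Delta_z)$, except for $(\Delta_x,\Delta_z)=(-480,-760)$. Few pairs need inspection, because $P(\Delta_z)\le759$ if $h_z=4$ and $P(\Delta_z)\le2280$ if $h_z=8$. In the exceptional pair, $569$ separates $-760$ from $-480$. This contradicts \eqref{eq:nosep}.

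\subsubsection{The subcase of two classes per genus}
Now the two genus fields have the same real subfield $\Q(z)$, and $h_x\in\{8,16,32\}$. Table~6 contains all such pairs. It can be read off from the class number lists. To shorten the search, note that the real subfield determines the genus field unless it is generated by square roots of positive prime discriminants, which happens here only for $h_z\le8$. Once the genus field is known, $K_x$ is one of its quadratic subfields, and \eqref{eq:cnf} limits the conductor.

If $\Delta_x\ne-768$, then in each pair the tabulated witness for one discriminant exceeds the value of $P$ at the other. If $\Delta_x=-768$, then $\Delta_z$ is $-96$ or $-288$, since $K_x\ne K_z$. Their witnesses $71$ and $191$ do not divide $N(-768)$, by Lemma~\ref{lem:prime}(1). Again \eqref{eq:nosep} is contradicted.

\subsection{The case where $h_z\ge3$ and $K_x=K_z$}

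Write $K$ for this field. Let $\Delta$ be the discriminant whose conductor is the greatest common divisor of the conductors of $\Delta_x$ and $\Delta_z$. Its ring class field is $K(x)\cap K(z)=K(z)$. So $h_z=h(\Delta)$ and $h_x=2h(\Delta)$. By \eqref{eq:cnf}, the pair $(\Delta_x,\Delta_z)$ is one of:
\begin{enumerate}
\item[(a)] $(16\Delta,\Delta)$, with $\Delta\equiv1\bmod8$;
\item[(b)] $(36\Delta,\Delta)$, with $\Delta\equiv1\bmod24$;
\item[(c)] $(9\Delta,\Delta)$, with $\Delta\equiv1\bmod3$;
\item[(d)] $(9\Delta,4\Delta)$, with $\Delta\equiv1\bmod24$;
\item[(e)] $(4\Delta,\Delta)$, with $\Delta$ even.
\end{enumerate}

Put $T=T_\Delta$ and identify $G_{\Delta_z}$ with $G_\Delta$. For $k\in G_\Delta$, let $Q(k)=\ell_{\Delta_z}(k)$, and let $U(k)$ be the sum of $\ell_{\Delta_x}$ over the two classes above $k$. Conjugating our relation over $K$ gives
\begin{equation}\label{eq:affine}
U(k)=\kappa\,Q(kk_0^{-1})+C\quad\text{for all }k\in G_\Delta,
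\end{equation}
with $\kappa=-r/m$ and fixed $k_0$ and $C$. By Corollary~\ref{cor:max}, both $U$ and $Q$ are maximal only at $1$. So $k_0=1$ if $\kappa>0$. Also $U\ge-2T_{\Delta_x}/57$ by Lemma~\ref{lem:lower}.

Suppose that $\kappa<0$ and $T_{\Delta_z}\ge8\pi$. For $k\neq k_0$, equation \eqref{eq:affine} gives
\[\frac{U(k)-U(k_0)}{U(1)-U(k_0)}\ge\frac{T_{\Delta_z}/2-0.02}{58T_{\Delta_z}/57+0.01}>0.49,\]
and hence
\begin{equation}\label{eq:neg}
U(k)\ge0.49\,U(1)-0.018\,T_{\Delta_x}\quad\text{for all but at most one }k.
\end{equation}

\subsubsection{The subcases (a)--(d)}
If $|\Delta|<256$, then Table~3 or Table~4 gives a witness for $\Delta_x$ exceeding $P(\Delta_z)$. So let $T\ge16\pi$. Choose $k_1,k_2$ as in the table below. Its entries come from the description of the fibres in \S\ref{ss:basic}, and are in units of $T$. Those without an inequality sign are correct to within $0.0004$.
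\[
\begin{array}{c|cc|cc|ccc}
&k_1&k_2&U(1)&U(k_1)&Q(1)&Q(k_1)&Q(k_2)\\ \hline
\text{(a)}&\p&\p^2&4+1&\le0.32&1&1/2&1/4\\
\text{(b)}&\p&\p^2&6+2/3&\le1.01&1&1/2&1/4\\
\text{(c)}&\q&\q^2&3+1/3&\le0.32&1&1/3&\le0.16\\
\text{(d)}&\q&\p&3+1/3&\le0.32&2&2/3&1/4
\end{array}
\]
Indeed, the two points above $k_1$ have $v=T/8,\,T/8$ in (a), $v=3T/4,\,T/12$ in (b), and $v=T/9,\,T/9$ in (c) and (d).

The distinct classes $k_1$ and $k_1^{-1}$ both violate the inequality in \eqref{eq:neg}. So $\kappa>0$ and $k_0=1$, whence
\[\frac{U(1)-U(k_1)}{U(1)-U(k_2)}=\frac{Q(1)-Q(k_1)}{Q(1)-Q(k_2)}.\]
Since $U(k_2)\ge-2T_{\Delta_x}/57$, the left side exceeds $0.82$ in every row. The right side is less than $0.8$, a contradiction.

\subsubsection{The subcase (e)}
Define $a_1,a_2,\kappa_0$ according to $|\Delta|/4$ modulo $8$:
\[
\begin{array}{c|ccc}
|\Delta|/4\bmod8&a_1&a_2&\kappa_0\\ \hline
1,2,5,6&2&3&3.9\\
0,3,4&4&7&2.98\\
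7&8&16&2.7
\end{array}
\]
In each row there is a primitive form of discriminant $\Delta$ with first coefficient $a_1$. In the second row there is none with first coefficient $2$ or $6$. In the third there is one with first coefficient $16$.

Suppose first that $|\Delta|<16a_1^2$ or $h(\Delta)=3$. The second condition adds only $\Delta=-268,-652$. Unless $\Delta=-108$ or $-192$, Table~3 or Table~4 gives a witness for $4\Delta$ exceeding $P(\Delta)$. The prime $47$ separates $-768$ from $-192$. For $\Delta=-108$, note that $3\cdot432=22^2+4\cdot29\cdot7$. By Lemma~\ref{lem:prime}, a prime above $29$ divides exactly two conjugates of $x$ and no conjugate of $z$. It thus divides some, but not all, of the three conjugates of $xy$. This is impossible.

So we may assume that $V=T/a_1\ge4\pi$ and $h(\Delta)\ge4$. We have $|U(1)-5T/2|<0.02$. For $4\Delta$, the denominator $2$ does not occur and the denominator $3$ occurs at most twice. So at least two classes $k$ satisfy $U(k)\le2T(1/3+1/4)+0.02$. This is incompatible with \eqref{eq:neg}. Hence $\kappa>0$ and $k_0=1$.

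Let $k_1$ have denominator $a_1$, and let $\tau\in\mathcal F$ represent it. Since $a_1$ is even, the points above $k_1$ are $\tau/2$ and $(\tau+1)/2$. By \eqref{eq:phi2},
\[U(k_1)\le3\log(e^V+56079)-2V+0.01\le V+0.55.\]
Therefore
\[\kappa=\frac{U(1)-U(k_1)}{Q(1)-Q(k_1)}\ge\frac{(5a_1/2-1)V-0.57}{(a_1-1)V+0.02}\ge\kappa_0.\]

We claim that some class $k_2$ has denominator at least $a_2$. This is clear if $a_1=2$ or $8$. If $a_1=4$ and the claim fails, then some class $k$ has denominator $a\in\{3,5\}$, because $h(\Delta)\ge4$. One of the points above $k$ has $v=2T/a$. Since $T\ge16\pi$, we obtain the contradiction
\[\kappa=\frac{U(1)-U(k)}{Q(1)-Q(k)}\le\frac{(5/2-2/a+2/57)T+0.03}{(1-1/a)T-1.61}<2.95.\]

Now $Q(k_1)-Q(k_2)\ge(1-a_1/a_2)V-1.61>0$. By \eqref{eq:affine},
\[U(k_2)\le V+0.55-\kappa_0\big((1-a_1/a_2)V-1.61\big).\]
On the other hand, the two parts of Lemma~\ref{lem:lower} give
\[U(k_2)\ge\log125-3\log(2a_1V/63).\]
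At $V=4\pi$, for $a_1=2,4,8$ respectively, the upper bound is less than $3.1,\ 1.9,\ 0.6$, and the lower bound exceeds $5.4,\ 3.4,\ 1.3$. For $V\ge4\pi$, the upper bound has derivative less than $-0.27$, and the lower bound has derivative $-3/V>-0.24$. So the two bounds are always incompatible. This proves Proposition~\ref{prop:norm}.

\section{The proof of Theorem~\ref{thm:main}}\label{sec:proof}

Cases (1)--(3) clearly give rational products, and case (4) is verified in \S\ref{ss:five}. Suppose that \eqref{eq:main} holds.

\subsection{The trivial cases}

If one of $x,y,z$ is rational, then Theorem~\ref{thm:two} gives (1) or (2). So assume that none is. Call two of $x,y,z$ \emph{matched} if they are conjugate and have equal exponents. If all three pairs are matched, then (3) holds by \cite[Theorem~1.2]{F23}, which is our theorem for $m=n=r$.

Otherwise, at most one pair is matched. We have $\Q(z)=\Q(z^r)=\Q(x^my^n)$. By Theorem~\ref{thm:prim}, it follows that
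\begin{equation}\label{eq:fields}
\Q(z)=\Q(x,y)\quad\text{unless $x,y$ are matched},
\end{equation}
and similarly for the other pairs.

\subsection{The case where two discriminants are equal}

Label the three numbers so that $\Delta_x=\Delta_y$ and $z$ is matched with neither $x$ nor $y$. By \eqref{eq:fields}, $\Q(x)=\Q(y)\supset\Q(z)$. Let $\sigma$ interchange $x$ and $y$. Then
\[(x/y)^{m-n}=(\sigma z/z)^r.\]
If $\sigma z\ne z$, then Theorem~\ref{thm:ratio} gives $z\in\{x,y\}$, which is false. So $\sigma z=z$ and $m=n$. By Theorem~\ref{thm:prim}, $\Q(x)$ is a quadratic extension of $\Q(z)$, over which $y$ is conjugate to $x$. This contradicts Proposition~\ref{prop:norm}.

\subsection{The case where the discriminants are distinct}

By \eqref{eq:fields}, $\Q(x)=\Q(y)=\Q(z)$. As in \eqref{eq:nosep}, no prime separates one of the discriminants from both of the others.

\subsubsection{The subcase of degree at least $3$}
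The three discriminants must come from a single set in Lemma~\ref{lem:same}. Then one of them is $-288$, $-520$, or $-760$, or else they are $-160,-120,-280$. The primes $191$, $389$, $569$, and $71$ respectively exclude these possibilities.

\subsubsection{The subcase of degree $2$}\label{ss:five}
By Table~1, the field is $\Q(\sqrt2)$, $\Q(\sqrt{13})$, or $\Q(\sqrt5)$. The primes $47,41,53,71$ separate respectively $-64,-88,-403,-100$ from all other discriminants with the same field. This leaves only $\Q(\sqrt5)$, without $-100$.

Among the eight remaining discriminants, $29$ is a witness for $-40$ and $-60$, and $41$ is a witness for $-60$ and $-235$. Neither prime divides any other of the eight norms. So if one of $-40,-60,-235$ occurs, then all three do, and $|m|=|n|=|r|$. Then $\delta_x\pm\delta_y\pm\delta_z=0$ for some signs, in the notation of \eqref{eq:delta}. But these three numbers are $9.9$, $16.0$, and $38.6$, each to within $0.1$.

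Hence the discriminants are as in (4). Let $\varphi=(1+\sqrt5)/2$, $\varpi=4+\sqrt5$, and $\varpi'=4-\sqrt5=11/\varpi$. We have (cf.\ \cite{Berwick})
\begin{align*}
\xi_{15}&=-3^3\,5\sqrt5\,\varphi^2\varpi^3,&\xi_{20}&=2^6\,5\sqrt5\,\varphi^{12}\varpi'^3,\\
\xi_{35}&=-2^{15}\,5\sqrt5\,\varphi^{12},&\xi_{75}&=-2^{15}3^3\sqrt5\,\varphi^{15}\varpi^3,\\
\xi_{115}&=-2^{15}3^3\,5\sqrt5\,\varphi^{33}\varpi'^3 .
\end{align*}
To verify these, compare norms and traces with the class polynomials. The traces are $-191025$, $1264000$, $-117964800$, $-654403829760$, and $-427864611225600$.

Thus each of the ten numbers $\xi=\xi_d,\xi_d'$ is a rational multiple of $\sqrt5\,\varphi^e\varpi^{3f}$, where $(e,f)=\lambda(\xi)$. Since $11$ splits in $\Q(\sqrt5)$ and $\varphi$ is a fundamental unit, a number $(\sqrt5)^c\varphi^e\varpi^{3f}$ is rational if and only if $e=f=0$ and $c$ is even. So, for these discriminants, \eqref{eq:main} is equivalent to the conditions in (4). Theorem~\ref{thm:main} is proved.

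\subsection{Proof of Corollary~\ref{cor:one}}

We go through the cases of Theorem~\ref{thm:main}. The absolute values of the non-zero rational singular moduli are as follows.
\[
\begin{array}{c|cccccccc}
|\Delta|&4&11&19&7&8&12&27&43\\ \hline
N(\Delta)&2^63^3&2^{15}&2^{15}3^3&3^35^3&2^65^3&2^43^35^3&2^{15}3^15^3&2^{18}3^35^3
\end{array}
\]
\[
\begin{array}{c|cccc}
|\Delta|&16&67&28&163\\ \hline
N(\Delta)&2^33^311^3&2^{15}3^35^311^3&3^35^317^3&2^{18}3^35^323^329^3
\end{array}
\]
In case (1), neither $-28$ nor $-163$ can occur. The discriminants $-16$ and $-67$ could only occur together, through the quotient $2^{12}5^3$, and this is multiplicatively independent of each other entry. The first eight exponent vectors give the points $(0,3)$, $(6,0)$, $(4,3)$, $(15,1)$, $(18,3)$ of an affine plane, and the points at infinity of slopes $1/2$, $0$, $1/5$. The collinear triples are exactly the five in the statement. Each of these gives a relation, after squaring to remove the sign.

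Case (2) would make a norm in Table~1 multiplicatively dependent on one of the twelve numbers above, which never happens. Case (3) is impossible because no singular modulus is a unit \cite{BHK}. In case (4), the three norms would be multiplicatively dependent. But Table~1 shows that any three of the five relevant norms are independent. This proves the corollary.

\section{Tables}\label{sec:tables}

Table~1 gives the absolute values of the constant terms of the quadratic class polynomials. In the other tables, $d$:$p$ means that $p$ is a witness for $-d$, unless stated otherwise. To check a witness $p$ for $\Delta$, verify that $3|\Delta|-4ps$ is a square $t^2$ with $t+s\le p$. Here $s=1$ if $\Delta\not\equiv5\bmod8$, and $s=4$ otherwise, except that $s=16$ for $\Delta=-507,-1003$.

{\small\raggedright

\medskip\noindent\textbf{Table 1.} Class number $2$, with $\Q(x)=\Q(\sqrt e)$.
\[
\begin{array}{r|r|l||r|r|l}
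e&|\Delta|&N(\Delta)&e&|\Delta|&N(\Delta)\\ \hline
2&24&2^{12}3^617^3&6&72&2^{12}5^629^353^3\\
2&32&2^65^623^3&7&112&3^65^659^383^3\\
2&64&2^33^623^347^3&13&52&2^{12}3^65^623^3\\
2&88&2^{12}3^65^617^341^3&13&91&2^{30}3^617^3\\
3&36&2^{12}3^311^323^3&13&403&2^{30}3^65^617^323^353^3\\
3&48&2^43^95^611^3&17&51&2^{33}3^6\\
5&15&3^65^311^3&17&187&2^{36}3^65^617^3\\
5&20&2^{12}5^311^3&21&147&2^{30}3^95^67^117^3\\
5&35&2^{30}5^3&29&232&2^{12}3^65^953^3149^3173^3\\
5&40&2^{12}3^65^329^3&33&99&2^{33}11^317^3\\
5&60&3^65^329^341^3&37&148&2^{12}3^65^611^347^3107^3\\
5&75&2^{30}3^65^111^3&41&123&2^{30}3^65^623^3\\
5&100&2^{12}3^611^359^371^3&61&427&2^{30}3^65^611^641^347^3\\
5&115&2^{30}3^65^311^3&89&267&2^{36}3^65^611^317^347^3\\
5&235&2^{30}3^65^311^641^3&&&
\end{array}
\]

\medskip\noindent\textbf{Table 2.} Class number $4$.

\smallskip
39:29, 55:29, 56:41, 63:47, 68:47, 80:59, 84:47, 96:71, 120:89, 128:71, 132:83, 136:101, 144:107, 155:29, 156:113, 160:71, 168:101, 180:131, 184:137, 192:23, 195:29, 196:131, 208:131, 220:149, 228:167, 240:179, 252:173, 256:191, 259:41, 275:29, 280:89, 288:191, 312:233, 315:59, 323:59, 328:197, 340:251, 352:263, 355:59, 363:29, 372:263, 400:251, 408:281, 435:71, 448:311, 475:89, 483:89, 507:23, 520:389, 532:383, 555:101, 568:401, 592:443, 595:101, 627:107, 667:107, 708:467, 715:131, 760:569, 795:149, 928:647, 955:179, 1003:47, 1027:191, 1411:263, 1435:269, 1555:281.

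\medskip\noindent\textbf{Table 3.} For $d\equiv7\bmod8$ with $23\le d\le255$, the entry $d$:$(p,p')$ gives a witness $p$ for $-4d$ and a witness $p'$ for $-16d$.

\smallskip
23:(53,251), 31:(89,347), 39:(113,467), 47:(137,563), 55:(149,659), 63:(173,587), 71:(197,827), 79:(233,947), 87:(257,1019), 95:(281,1091), 103:(293,1187), 111:(317,1307), 119:(353,1427), 127:(317,1523), 135:(401,1619), 143:(233,1667), 151:(449,1811), 159:(461,1907), 167:(401,2003), 175:(521,2099), 183:(449,2027), 191:(569,2267), 199:(593,2339), 207:(617,2459), 215:(641,2579), 223:(653,1451), 231:(677,2411), 239:(701,2843), 247:(677,2963), 255:(761,3011).

\medskip\noindent\textbf{Table 4.} The other small $\Delta=-d$ in subcases (b)--(e).

\smallskip
Witnesses for $-36d$: 23:617, 47:1013, 71:1913, 95:2549, 119:3209, 143:3797, 167:4493, 191:5153, 215:5801, 239:6449.

\smallskip
Witnesses for $-9d$: 23:149, 44:293, 47:317, 56:353, 59:89, 68:443, 71:479, 80:491, 83:137, 92:617, 95:641, 104:701, 107:179, 116:719, 119:797, 128:863, 131:83, 140:941, 143:953, 152:977, 155:251, 164:1103, 167:1097, 176:1187, 179:269, 188:1013, 191:1289, 200:1301, 203:257, 212:1427, 215:1451, 224:1511, 227:383, 236:1493, 239:1613, 248:1553, 251:401.

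\smallskip
Witnesses for $-4d$: 44:131, 56:167, 76:227, 80:239, 96:263, 128:383, 140:419, 144:431, 160:479, 172:491, 176:503, 204:587, 208:599, 224:647, 236:683, 240:719, 268:683, 652:1931.

\medskip\noindent\textbf{Table 5.} One class per genus.

\smallskip
Class number $8$: 420:311, 480:359, 660:491, 672:503, 840:509, 960:719, 1092:719, 1120:839, 1155:131, 1248:911, 1320:941, 1380:1031, 1428:971, 1540:1151, 1632:1223, 1848:1361, 1995:269, 2080:1559, 3003:563, 3040:2111, 3315:599.

\smallskip
Class number $16$: 3360:2399, 5280:3911, 5460:4091, 7392:5519.

\medskip\noindent\textbf{Table 6.} Two classes per genus. The square roots of the numbers in the first column generate $\Q(z)$. We list $\Delta_x$ if $K_x\ne K_z$ for some $\Delta_z$ in its row. Witnesses for $\Delta_z$ are in Tables~2 and 5. A witness for $\Delta_x$ is omitted where it is not needed.

\begin{center}
\begin{tabular}{l|l|p{6.6cm}}
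$\Q(z)$&$|\Delta_z|$&$|\Delta_x|$ and witness\\ \hline
2, 3&96, 192, 288&384:263, 576:431, 768, 1152:863\\
2, 5&120, 160, 280, 760&320:239, 600:449, 640:479, 1240:929, 1600:1151\\
2, 7&448&224\\
2, 13&312&832:599, 2392:1433\\
2, 17&408&544:383, 952:593\\
3, 5&180, 240&720:491, 900:659\\
3, 7&84&1008:587\\
5, 13&195, 520, 715&260:191, 2275:419\\
5, 17&340, 595&1275:239, 1360:1019\\
5, 29&435&580:431, 2755:509\\
5, 37&555&2035:359\\
5, 41&1435&820:599\\
5, 53&795&1060:599\\
2, 3, 5&480, 960&1440:1031, 1920:1439, 2400:1511, 2880:2111, 3840:2879\\
2, 3, 7&672&1344:983, 2016:1511, 4032:3023\\
2, 3, 13&1248&2496:1871\\
2, 5, 13&2080&1560, 3640:2729\\
3, 5, 7&420&2100:1571\\
5, 13, 17&3315&4420:3299\\
2, 3, 5, 7&3360&6720:5039, 10080:7559\\
2, 3, 5, 11&5280&10560:7919
\end{tabular}
\end{center}
}

\end{document}
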